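\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\Wr}{\operatorname{Wr}}

\title{Completeness of the double Wronskian reductions\\ of the AKNS hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen, Deng, Lou and Zhang constructed solutions of local and nonlocal reductions of the AKNS hierarchy by constraining the columns of double Wronskians. We prove a converse that assumes no determinant ansatz. For any single flow of order at least two, every solution that is rational in $x$ and finitely many exponentials $e^{\kappa x}$, with $qr\not\equiv0$ tending to zero along one ray, is a double Wronskian with unique minimal data. It satisfies a reduction if and only if these data satisfy their constraints. The same holds for the sine-Gordon flow. This gives a list of all such solutions, without repetition and with all multiplicities. For the positive flows we also treat nonzero backgrounds. There the solutions are quasi double Wronskians, and a single sign decides whether the reduction technique produces them.

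\medskip\noindent\textbf{Keywords:} AKNS hierarchy, nonlocal reductions, double Wronskians, completeness, normal forms
\end{abstract}

\section{Introduction}

Many integrable equations are reductions of the Ablowitz--Kaup--Newell--Segur (AKNS) hierarchy for two fields $q,r$ \cite{AKNS}. One example is the nonlocal nonlinear Schr\"odinger (NLS) equation
\begin{equation}\label{nnls}
iq_t=q_{xx}-2\delta q^2q^*(-x,t),\qquad \delta=\pm1,
\end{equation}
of Ablowitz and Musslimani \cite{AM13}. Others are the local and nonlocal modified Korteweg--de Vries (mKdV), complex mKdV (cmKdV) and sine-Gordon equations \cite{AM17}.

The unreduced hierarchy has double Wronskian solutions \cite{Liu}, built from a constant matrix $A$ and two vectors $\varphi,\psi$. Extending \cite{CZ}, Chen, Deng, Lou and Zhang \cite{CDLZ} showed that constraints such as
\begin{equation}\label{introT}
\psi(x,t)=T\varphi^*(\sigma x,t),\qquad AT+\sigma TA^*=0,\qquad TT^*=\delta\sigma I
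\end{equation}
turn them into solutions of the reduced hierarchies. The technique was later carried over to shifted reductions \cite{LWZ} and, through quasi double Wronskians, to nonzero backgrounds \cite{ZLD}. These papers prove that the constraints are sufficient, and they tabulate special pairs $(A,T)$. Yang \cite{Yang} derived the symmetries of the discrete scattering data of three nonlocal NLS equations, for simple eigenvalues of localized potentials.

This leaves three questions. Can a double Wronskian satisfy a reduction without coming from \eqref{introT}? Can a more general ansatz in exponentials and polynomials give further solutions? When do two sets of data give the same solution?

We answer all three. The closest completeness results known to us concern rational solutions of the KdV and KP equations \cite{AMM,Kri} and elliptic solutions of the stationary AKNS hierarchy \cite{GW}. Here the flow has any order, there may be any number of incommensurable exponentials, and neither a stationary equation nor a monodromy condition is assumed.

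The main step shows that all higher symmetries, evaluated on the given solution, lie in one finite-dimensional space. It combines two classical ideas: the indicial equation of Painlev\'e analysis \cite{WTC}, and the counting of functions with bounded poles used for elliptic potentials (cf.\ \cite{SW}). The link between polynomial Darboux matrices and determinants is also classical \cite{NM}. We prove it in the form needed here.

Sec.~\ref{s2} sets up the hierarchy and its determinant solutions. Sec.~\ref{s3} proves completeness and uniqueness for the unreduced flows. Sec.~\ref{s4} treats the reductions. It also answers the question in \cite{CDLZ} of how the KdV double Wronskian is related to the single Wronskian. Sec.~\ref{s5} deals with the sine-Gordon equations, and Sec.~\ref{s6} concludes.

\section{The AKNS hierarchy and its determinant solutions}\label{s2}

\subsection{Flows and reductions}

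Write the spectral problem as $\Phi_x=U\Phi$, where
\[
U=k\Lambda+Q,\qquad \Lambda=\diag(-\tfrac12,\tfrac12),\qquad Q=\begin{pmatrix}0&q\\ r&0\end{pmatrix},\qquad u=qr .
\]
The resolvent is the formal series $R=\left(\begin{smallmatrix}-a&b\\ c&a\end{smallmatrix}\right)=\Lambda+O(k^{-1})$ with $R_x=[U,R]$ and $R^2=\frac14I$. Let $a_j,b_j,c_j$ be the coefficients of $k^{-j}$. Then $a_0=\frac12$, $b_0=c_0=0$, and
\begin{equation}\label{rec}
b_{j+1}=-b_{j,x}+2qa_j,\quad c_{j+1}=c_{j,x}+2ra_j,\quad a_{j,x}=rb_j-qc_j,\quad a^2+bc=\tfrac14 .
\end{equation}
Fix a complex polynomial $\Omega(k)=\sum_{j=0}^{\ell}\omega_jk^j$ of degree $\ell\ge2$. Let $V=(\Omega R)_+$ be the polynomial part of $\Omega R$. The equation $U_t-V_x+[U,V]=0$ is the flow
\begin{equation}\label{flow}
q_t=-\sum_j\omega_jb_{j+1},\qquad r_t=\sum_j\omega_jc_{j+1}.
\end{equation}
The choice $\Omega=k^\ell$ gives the $\ell$-th flow of \cite{CDLZ}.

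We use two standard facts \cite{Dic}. On a solution, $R_t=[V,R]$. Since the flows commute, each pair $(-b_j,c_j)$ solves the linearization of \eqref{flow}. We also need two simple properties.

\medskip\noindent\textbf{(R1)} Give $u$ weight $2$, and give $\partial_x^i\ln q$ and $\partial_x^i\ln r$ weight $i$ for $i\ge1$. By induction from \eqref{rec}, $a_j$, $b_{j+1}/q$ and $c_{j+1}/r$ are polynomials of weight $j$ in these variables, and $u$ divides $a_j$ for $j\ge1$. For constant $q,r$ one has $2a=kc/r=(1+4u/k^2)^{-1/2}$. Hence $u^j$ occurs with nonzero coefficient in both $a_{2j}$ and $c_{2j+1}/r$.

\medskip\noindent\textbf{(R2)} A traceless Laurent series $X$ in $k^{-1}$ with $X_x=[U,X]$ equals $\rho R$, where $\rho$ is a scalar series independent of $x$. Indeed, the two highest orders of the equation show that the leading coefficient of $X$ is diagonal and independent of $x$. Subtract the corresponding multiple of $R$ and repeat.

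\medskip
To treat the reductions together, let a bar denote either complex conjugation or the identity map. For signs $\sigma,\tau$ put
\[
F^\sharp(x,t)=\overline{F(\sigma\bar x,\tau\bar t)},\qquad \Big(\sum p_jk^j\Big)^\sharp=\sum p_j^\sharp(-\sigma k)^j .
\]
The operation $\sharp$ acts on matrices entrywise. We consider the reductions
\begin{equation}\label{red}
r=\delta q^\sharp,\qquad \delta=\pm1,\qquad\text{where }\ \tau\Omega^\sharp=-\Omega .
\end{equation}
The hierarchies of \cite{CDLZ} are the following cases, together with the KdV reduction $q=\pm1$ for odd $\Omega$.
\begin{center}
\begin{tabular}{|l|c|c|c|}\hline
hierarchy&$\Omega$&conjugation&$\tau$\\\hline
NLS(I)&$ik^{2l}$&yes&$1$\\
NLS(II)&$k^{2l}$&no&$-1$\\
mKdV&$k^{2l+1}$&no&$\sigma$\\
cmKdV&$k^{2l+1}$&yes&$\sigma$\\\hline
\end{tabular}
\end{center}

\subsection{Determinants and dressing matrices}

A \emph{seed} $(q_0,r_0)$ is either zero or a plane wave
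\begin{equation}\label{pw}
r_0=Ce^{k_0x+\varpi t},\qquad q_0=u_0/r_0,\qquad Cu_0\ne0 .
\end{equation}
We denote its matrices by $Q_0,U_0,V_0,R_0$. For the plane wave,
\begin{equation}\label{R0}
R_0=\frac{(k-k_0)\Lambda+Q_0}{\Delta},\qquad \Delta=\sqrt{(k-k_0)^2+4u_0}=k+O(1).
\end{equation}
We take $\varpi$ to be the coefficient of $k^{-1}$ in $\Omega/\Delta$, so that \eqref{pw} solves \eqref{flow}.

Let $A$ be a constant $N\times N$ matrix, $N=n+m$. Let the $N$-vectors $\varphi,\psi$ satisfy
\begin{equation}\label{lin}
Y_x=U_0(A)Y,\qquad Y_t=V_0(A)Y,\qquad Y=\binom{\psi}{-\varphi},
\end{equation}
where $A$ is substituted for $k$. Put $D_{n,m}=|\varphi,A\varphi,\dots,A^{n-1}\varphi;\ \psi,A\psi,\dots,A^{m-1}\psi|$, which is read as zero if an index is negative. If $D_{n,m}\not\equiv0$, define
\begin{equation}\label{dw}
q=q_0+(-1)^m\frac{D_{n-1,m+1}}{D_{n,m}},\qquad r=r_0+(-1)^m\frac{D_{n+1,m-1}}{D_{n,m}} .
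\end{equation}
For the zero seed,
\[
\varphi=e^{\xi(A)/2}C^+,\qquad \psi=e^{-\xi(A)/2}C^-,\qquad \xi(k)=kx+\Omega(k)t,
\]
and \eqref{dw} is the \emph{double Wronskian} solution of \cite{CDLZ}. Our $n,m$ are their $n+1,m+1$. We call the data \emph{minimal} if both $C^+$ and $C^-$ are cyclic vectors of $A$. For a plane wave seed we require $n=m$, and \eqref{dw} is a \emph{quasi double Wronskian} as in \cite{ZLD}.

Let $\mathbb D$ be a disc centred at $t=0$, and let $\M$ be the field of meromorphic functions on $\C\times\mathbb D$. A \emph{dressing matrix} is a $2\times2$ matrix $G$ over $\M[k]$ such that
\begin{gather}
G\,\diag(k^{-m},k^{-n})=I+O(k^{-1}),\label{norm}\\
G_x=UG-GU_0,\qquad G_t=VG-GV_0 .\label{dress}
\end{gather}
Again $n=m$ for a plane wave seed.

\begin{lemma}\label{L1}
(a) Formula \eqref{dw} solves \eqref{flow}. It has a dressing matrix $G$ whose rows generate the kernel of
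\[
\ev:\M[k]^2\to\M^N,\qquad \ev(\pi_1,\pi_2)=\pi_1(A)\psi-\pi_2(A)\varphi .
\]
Moreover $R=GR_0G^{-1}$ and $\det G=\det(k-A)$.

(b) Every dressing matrix arises in this way.
\end{lemma}

\begin{proof}
For a row $\pi$ put $\nabla_x\pi=\pi_x+\pi U_0$ and $\nabla_t\pi=\pi_t+\pi V_0$. If $G$ satisfies \eqref{norm}, each $\pi$ has a unique remainder modulo the rows of $G$ with $\deg\pi_1<m$ and $\deg\pi_2<n$, namely $\pi-(\pi G^{-1})_+G$.

(a) Since $D_{n,m}\not\equiv0$, exactly one $G$ with \eqref{norm} has its rows in $\ker\ev$, and these rows generate the kernel. So $G$ presents the $\M[k]$-module $(\M^N,A)$, which gives $\det G=\det(k-A)$.

By \eqref{lin}, $\ev\nabla_x=\partial_x\ev$ and $\ev\nabla_t=\partial_t\ev$. Hence \eqref{dress} holds with some polynomial matrices $U,V$. By \eqref{norm}, they are $U=(GU_0G^{-1})_+$ and $V=(GV_0G^{-1})_+$. The matrix $\diag(k^m,k^n)$ commutes with $U_0,V_0,R_0$. It follows that $U=k\Lambda+Q$, where
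\begin{equation}\label{lead}
G_{12}=(q-q_0)k^{n-1}+\cdots,\qquad G_{21}=-(r-r_0)k^{m-1}+\cdots .
\end{equation}
Cramer's rule turns \eqref{lead} into \eqref{dw}. The series $GR_0G^{-1}$ has the defining properties of $R$, so $V=(\Omega R)_+$. The zero curvature equation passes from $(U_0,V_0)$ to $(U,V)$.

(b) The monic polynomial $P=\det G$ has constant coefficients, because $U,V,U_0,V_0$ are traceless. Let $\N$ be the quotient of $\M[k]^2$ by the rows of $G$. It has dimension $N$ over $\M$, and $P\N=0$. By \eqref{dress}, $\nabla_x$ and $\nabla_t$ act on $\N$.

Let $\Phi_0$ be the fundamental matrix of the seed with $\Phi_0|_{x=t=0}=I$. It is entire in $k$. The rows of the matrices $k^j\Phi_0^{-1}$, reduced modulo $P$, span $\N$. They are flat, that is, killed by $\nabla_x$ and $\nabla_t$. Choose a basis among them.

In this basis $\nabla_x,\nabla_t$ differentiate the coordinates. Multiplication by $k$ preserves flatness, so it has a constant matrix $A$. The coordinate vectors $\psi$ of $(1,0)$ and $\varphi$ of $(0,-1)$ satisfy \eqref{lin}, and $\ev$ is the coordinate map. Uniqueness of remainders gives $D_{n,m}\not\equiv0$. Part (a) applied to these data returns $G$.
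\end{proof}

\section{Completeness for the unreduced flows}\label{s3}

\subsection{Statements}

Let $\K$ be the field of meromorphic functions of $t\in\mathbb D$. We call $(q,r)$ \emph{exponential-rational} if $q$ and $r$ are rational functions, with coefficients in $\K$, of $x$ and finitely many exponentials $e^{\kappa x}$, $\kappa\in\C$. This covers every terminating Hirota expansion and every rational, tanh or exponential ansatz. Poles on the real axis are allowed.

We say that $u$ is bounded, or tends to zero, \emph{along a ray} if $u(ye^{i\vartheta},t)$ does so as $y\to+\infty$, for one angle $\vartheta$ and all $t$ in some interval.

\begin{theorem}\label{T1}
Let $(q,r)$ be an exponential-rational solution of \eqref{flow} with $qr\not\equiv0$. If $\ell$ is odd, assume that $qr$ is bounded along a ray. Then exactly one of the following holds.
\begin{enumerate}
\item[(i)] $(q,r)$ is a double Wronskian with minimal data. In this case we put $u_0=0$.
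\item[(ii)] $(q,r)$ is a quasi double Wronskian on a plane wave. The constants $k_0$ and $u_0\ne0$ are determined by $(q,r)$.
\end{enumerate}
If $qr$ tends to zero along a ray, then (i) holds.
\end{theorem}

After a change of basis, minimal data take the form
\begin{equation}\label{model}
\C^N=\C[k]/(P),\qquad A=\text{multiplication by }k,\qquad C^-=1,\qquad C^+=\gamma,
\end{equation}
where $P$ is monic of degree $N$ and $\gamma$ is a unit of $\C[k]/(P)$.

\begin{theorem}\label{T2}
The double Wronskian solutions with $qr\not\equiv0$ correspond bijectively, through \eqref{dw} and \eqref{model}, to the triples $(P,\gamma,n)$ with $1\le n\le N-1$.
\end{theorem}

\subsection{Growth and poles of the symmetries}

Let $\Gamma\subset\C$ be the additive group generated by the frequencies $\kappa$. Let $\E$ be the $\K$-span of the monomials $x^je^{\kappa x}$ with $j\ge0$ and $\kappa\in\Gamma$, and let $\F$ be its field of fractions. A basis of $\Gamma$ identifies $\E$ with a Laurent polynomial ring over $\K[x]$. Thus $\E$ has unique factorization. We use two kinds of valuation on $\F$.

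For an additive map $w:\Gamma\to\R$, give $x^je^{\kappa x}$ the degree $j+w(\kappa)$. Define $\deg_w$ on $\E$ by taking the maximum, and on $\F$ by subtraction. Neither $\partial_x$ nor $\partial_t$ raises $\deg_w$. For fixed $F\ne0$, $\deg_wF$ is continuous in $w$.

For a prime $f\in\E$, let $v_f$ be the order at $f$. Note that $f\nmid f_x$. Otherwise $f_x/f\in\E$ has degree at most $0$ for every $w$, so it lies in $\K$. Then $f$ is a $\K$-multiple of one exponential, hence a unit. Consequently, $\partial_x$ and $\partial_t$ lower $v_f$ by at most one, and $v_f(F_x)=v_f(F)-1$ whenever $v_f(F)\ne0$.

\begin{lemma}\label{L2}
Let $0\ne F\in\F$.

(a) If $F$ is bounded along a ray, then $\deg_wF\le0$ for some $w$. If $F$ tends to zero along a ray, then $\deg_wF<0$ for some $w$.

(b) If $\deg_wF_x<\deg_wF$, then $\deg_wF$ is an integer.
\end{lemma}

\begin{proof}
Write $F=F_1/F_2$ with $F_1,F_2\in\E$.

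(a) Fix a time at which all coefficients of $F_1,F_2$ are finite and nonzero. On the ray,
\[
F_p=y^{j_p}e^{\alpha_py}\big(h_p(y)+o(1)\big),\qquad p=1,2.
\]
Here $(\alpha_p,j_p)$ is the lexicographic maximum of $(\operatorname{Re}(\kappa e^{i\vartheta}),j)$ over the monomials of $F_p$, and $h_p\ne0$ is a trigonometric polynomial with real frequencies. The product $h_1h_2$ has positive mean square. Hence $|h_1|$ and $|h_2|$ are bounded above and away from zero along some sequence $y\to\infty$.

So $(\alpha_1-\alpha_2,j_1-j_2)$ is lexicographically $\le(0,0)$ in the first case and $<(0,0)$ in the second. Take $w(\kappa)=L\operatorname{Re}(\kappa e^{i\vartheta})$ with $L$ large. Then $\deg_wF=L(\alpha_1-\alpha_2)+j_1-j_2$.

(b) Order $\Gamma$ totally, compatibly with addition. Among the monomials of top degree in $F_p$, let $x^{j_p}e^{\kappa_px}$ have the largest frequency. The coefficient of their product in $F_{1,x}F_2-F_1F_{2,x}$ is a nonzero multiple of $\kappa_1-\kappa_2$. By hypothesis it vanishes. Hence $\kappa_1=\kappa_2$ and $\deg_wF=j_1-j_2$.
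\end{proof}

\begin{lemma}\label{L3}
Under the hypotheses of Theorem~\ref{T1}, $\deg_wu\le0$ for all $w$, and $v_f(u)\ge-2$ for all primes $f$.
\end{lemma}

\begin{proof}
The variables $\partial_x^i\ln q$ and $\partial_x^i\ln r$ have $\deg_w\le0$ and $v_f\ge-i$. Suppose that $\deg_wu>0$ or $v_f(u)<-2$. Then, for that valuation, $u^j$ strictly dominates every other monomial of weight at most $2j$.

If $\ell$ is even, (R1) shows that $u^{\ell/2}$ dominates in $r_t/r=\sum\omega_jc_{j+1}/r$. This contradicts $\deg_w(r_t/r)\le0$ or $v_f(r_t/r)\ge-1$.

For every $\ell$, equations \eqref{rec} and \eqref{flow} give
\begin{equation}\label{cons}
u_t=-H_x,\qquad H=\sum\omega_ja_{j+1}.
\end{equation}
If $\ell=2p-1$, then $p\ge2$ and $u^p$ dominates in $H$. At a prime with $v_f(u)<-2$ we get $v_f(H_x)=p\,v_f(u)-1<v_f(u_t)$, which is impossible.

If $\deg_wu>0$, then $\deg_wH_x\le\deg_wu<p\deg_wu=\deg_wH$. Lemma~\ref{L2}(b) shows that $p\deg_wu$ is an integer. Thus the continuous function $w\mapsto\deg_wu$ omits the interval $(0,1/p)$. By Lemma~\ref{L2}(a) it is $\le0$ somewhere, so it is $\le0$ everywhere.
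\end{proof}

\begin{lemma}\label{L4}
Under the same hypotheses, the pairs $(b_j,c_j)$, $j\ge1$, span a finite-dimensional space over $\K$.
\end{lemma}

\begin{proof}
Write a variation of $(q,r)$ as $(qy_1,ry_2)$. It changes $u$ by $u(y_1+y_2)$, and it changes the logarithmic derivatives by $\partial_x^iy_1$ and $\partial_x^iy_2$. By (R1) and \eqref{rec}, the linearized flow for $y=(y_1,y_2)^T$ is
\begin{equation}\label{var}
y_t=\sum_{i=0}^\ell B_i\,\partial_x^iy,\qquad B_\ell=\omega_\ell\diag\big((-1)^{\ell+1},1\big),
\end{equation}
where the entries of $B_i$ have weight at most $\ell-i$. Fix a prime $f$. Lemma~\ref{L3} gives $v_f(B_i)\ge i-\ell$.

Let $y\in\F^2$ be a nonzero solution of \eqref{var}. Write $y=f^d\tilde y$, with $\tilde y$ regular at $f$ and nonzero modulo $f$. Multiply \eqref{var} by $f^{\ell-d}$ and reduce modulo $f$. The left side disappears because $\ell\ge2$. Hence
\[
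\det\sum_{i=0}^\ell d(d-1)\cdots(d-i+1)\,f_x^{\,i}f^{\ell-i}B_i\equiv0\pmod f .
\]
This is a polynomial equation for $d$ over a field of characteristic zero. Its leading coefficient is $\pm\omega_\ell^2f_x^{2\ell}\not\equiv0$. So only finitely many integers $d$ occur.

Apply this to $y=(-b_j/q,c_j/r)^T$. The orders $v_f(b_j)$ and $v_f(c_j)$ are then bounded below, uniformly in $j$. Only the finitely many primes in the denominators of $q,r$ can be poles. Therefore all $b_j,c_j$ have a common denominator.

By (R1) and Lemma~\ref{L3}, $\deg_wb_j\le\deg_wq$ and $\deg_wc_j\le\deg_wr$ for all $w$. Take $w=0$ and $w=\pm$ each coordinate of $\Gamma$. These bounds leave only finitely many monomials for the numerators.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}

\emph{Step 1: a polynomial multiple of $R$.} By Lemma~\ref{L4} there is a nonzero $\Pi\in\K[k]$ such that the coefficient of $k^{-1}$ in $\Pi R$ is diagonal. Put $X=(\Pi R)_+\ne0$. Then $X_x-[U,X]$ is the commutator of $\Lambda$ with that coefficient, so it is zero. By (R2), $X=\rho R$, where $\rho$ has coefficients in $\K$. In particular, $\rho a$ is a polynomial in $k$.

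\medskip\noindent\emph{Step 2: the spectral curve.} For a given $w$, the coefficients of $\rho a$ have degree at most $0$. We reduce them modulo the elements of negative degree.

Suppose that $\deg_wu<0$ for some $w$. By Lemma~\ref{L2}(a), this holds if $u$ tends to zero along a ray. By (R1), $a$ reduces to $\frac12$. So $\rho$ is a polynomial, and $R$ is rational in $k$.

Otherwise $\deg_wu=0$ for all $w$. Choose $w$ so that distinct monomials have distinct degrees. Each element of degree at most $0$ is then an element of $\K$ plus one of negative degree. Thus $u$ reduces to some $u_0\in\K\setminus\{0\}$, and \eqref{cons} shows that $u_0$ is constant. Also $r_x/r$ reduces to some $k_0\in\Gamma$, $q_x/q$ reduces to $-k_0$, and the higher logarithmic derivatives reduce to zero. By (R1) and \eqref{R0}, $a$ reduces to $(k-k_0)/(2\Delta)$. Hence $\rho/\Delta$ is rational in $k$, and so is $\Delta R$.

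\medskip\noindent\emph{Step 3: $R$ is rational.} Let $g$ be an eigenvector of $R$ for the eigenvalue $-\frac12$, with coprime entries in $\M[k]$. Since $R=\Lambda+O(k^{-1})$, we can take $g_1$ monic of some degree $m$, and then $\deg g_2<m$.

Because $R_t=[V,R]$, the vector $g_t-Vg$ lies in the same eigenspace. So $g_t-Vg=\mu g$, and $\mu$ is a polynomial by coprimality. Now $g_t=O(k^{m-1})$ and $Vg=-\frac12\Omega g+O(k^{m-1})$. Therefore $\mu=\Omega/2$. In the same way, $g_x-Ug=\frac k2g$.

The eigenvalue $+\frac12$ gives a second column, whose second entry is monic of some degree $n$. The two columns form a dressing matrix $G$ for the zero seed, and Lemma~\ref{L1}(b) gives \eqref{dw}.

For any dressing matrix of the zero seed, the quotients of $\N$ by the submodules generated by $\varphi$ and by $\psi$ are $\M[k]/(G_{11},G_{21})$ and $\M[k]/(G_{12},G_{22})$. Hence
\begin{equation}\label{min}
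\text{the data are minimal}\iff\text{each column of $G$ has coprime entries}.
\end{equation}
This proves (i).

\medskip\noindent\emph{Step 4: $\Delta R$ is rational.} Put $k=k_0+z-u_0/z$. The series $\Delta$ equals $z+u_0/z$ at $z=\infty$ and $-(z+u_0/z)$ at $z=0$. Let $g$ be an eigenvector of $\Delta R$ for the eigenvalue $-\frac12(z+u_0/z)$, with coprime entries in $\M[z,z^{-1}]$. Then $Rg=-\frac12g$ at $z=\infty$ and $Rg=\frac12g$ at $z=0$. After multiplication by a unit, $g$ is a polynomial with
\begin{equation}\label{g}
g_1\text{ monic of degree }M\ge1,\qquad g_1(0)=0,\qquad \deg g_2<M,\qquad g_2(0)=\eta\ne0 .
\end{equation}

As before, $g_t-Vg=\mu g$, now with a Laurent polynomial $\mu$. The expansions at the two points give
\[
\mu=\tfrac12\Omega+O(z^{-1})\quad(z\to\infty),\qquad \mu=-\tfrac12\Omega+\eta_t/\eta+O(z)\quad(z\to0).
\]
These determine $\mu$ from $\Omega,k_0,u_0$ alone. They also show that $\eta_t/\eta$ is the constant term of $\Omega(k(z))$. That term is $\varpi$, because $dk/\Delta=dz/z$ at infinity. The same argument in $x$ gives $\eta_x/\eta=k_0$.

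If $M$ is even, replace $g$ by $(z-z_0)g$, where $z_0\ne0$ is any constant. This preserves \eqref{g} and the differential equations. So we may assume $M=2n+1$. Put
\begin{equation}\label{seed}
r_0=-\eta/(-u_0)^n,\qquad q_0=u_0/r_0,\qquad g^0=(z,-r_0)^T .
\end{equation}
Then $(q_0,r_0)$ is a plane wave \eqref{pw}. By \eqref{R0}, $g^0$ is its eigenvector normalized as in \eqref{g}. Hence $g^0_t-V_0g^0=\mu g^0$ with the same $\mu$, and likewise in $x$.

The elements $z,1$ form a basis of $\M[z,z^{-1}]$ over $\M[k]$. So there is a unique polynomial matrix $G(k)$ with
\begin{equation}\label{Gg}
z^{-n}g=G\,g^0 .
\end{equation}
The elements $k^jz$ and $k^j$ with $0\le j\le n$ span the same space as $z^{-n},\dots,z^{n+1}$. Among them only $k^nz$ contains $z^{n+1}$, and only $k^n$ contains $z^{-n}$. Thus \eqref{g} and \eqref{seed} give $G=k^nI+O(k^{n-1})$. The matrices $G_t+GV_0-VG$ and $G_x+GU_0-UG$ are polynomial in $k$ and kill $g^0$, so they vanish. Lemma~\ref{L1}(b) now gives (ii).

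Finally, by Lemma~\ref{L1}(a), $R$ is rational for every double Wronskian, and $\Delta R$ is rational for every quasi double Wronskian. The monic quadratic $\Delta^2$ has simple roots. So (i) and (ii) exclude each other, and in case (ii) $R$ determines $k_0$ and $u_0$. \qed

\subsection{Proof of Theorem \ref{T2}}

Every double Wronskian has rational $R=G\Lambda G^{-1}$, so Step 3 gives it minimal data. For minimal data, \eqref{min} and \eqref{norm} say that the columns of $G$ are the normalized eigenvectors of Step 3. Hence $(q,r)$ determines $G$, $n$ and $P=\det G$. The rows of $G$ lie in $\ker\ev$, which means
\begin{equation}\label{cong}
G_{i1}\equiv\gamma e^{\xi}G_{i2}\pmod P,\qquad i=1,2 .
\end{equation}
Since $G_{12}$ and $G_{22}$ are coprime, this determines $\gamma$.

It remains to show that, for any $(P,\gamma)$, all the determinants $D_{n,N-n}$ with $0\le n\le N$ are nonzero. We have $D_{0,N}\not\equiv0$ because $C^-$ is cyclic. Suppose that $D_{n,m}\not\equiv0$ and $D_{n+1,m-1}\equiv0$ for some $m\ge1$. Then $r=0$, and \eqref{dress} gives $G_{21,x}=kG_{21}$. Comparing degrees gives $G_{21}=0$. As $\deg G_{11}=m\ge1$, this contradicts \eqref{min}. Thus $qr\not\equiv0$ exactly when $1\le n\le N-1$. \qed

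\begin{remark}
The boundedness assumption for odd $\ell$ is needed: $q=1$, $r=x/(6t)$ solves the flow $\Omega=k^3$. The frequencies must also be independent of $t$: the flow $\Omega=k^2$ has the solution
\[
q=-\tfrac12e^{-xt-2t^3/3},\qquad r=(x+t^2)e^{xt+2t^3/3}.
\]
In both examples $a_{2j}$ has degree $j$ in $x$. For a solution \eqref{dw}, the identity $R=GR_0G^{-1}$ shows that the $a_j$ span a finite-dimensional space. So neither example has the form \eqref{dw}.
\end{remark}

\section{Necessary and sufficient conditions for the reductions}\label{s4}

\subsection{The KdV hierarchy}

The first part of the next result is the converse of \cite[Theorem 1]{CDLZ}.

\begin{theorem}\label{T3}
Let $\Omega$ be odd. The minimal data of a double Wronskian with $q=\pm1$ and $r\not\equiv0$ satisfy
\begin{equation}\label{kdvT}
n=m+1,\qquad \psi=T\varphi,\qquad AT+TA=0,\qquad T^2=I
\end{equation}
for a constant matrix $T$.

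For any data with \eqref{kdvT} and $D_{m+1,m}\not\equiv0$, the eigenspaces of $T$ have dimensions $m+1$ and $m$. If $\theta$ is the component of $\varphi$ in the smaller one, then
\[
D_{m+1,m}=\mathrm{const}\cdot\Wr(\theta)^2,\qquad qr=-2\,\partial_x^2\ln\Wr(\theta),\qquad \theta_{xx}=\tfrac14A^2\theta ,
\]
where $\Wr$ is the ordinary Wronskian of the components.
\end{theorem}

\begin{proof}
Replacing $\varphi$ by $-\varphi$ changes the signs of $q$ and $r$, so we may take $q=1$. Then \eqref{dress} gives $G_{21}=G_{11,x}$ and $G_{22}=G_{12,x}+kG_{12}$. It also shows that $G_{11}(k)$ and $G_{12}(-k)$ both solve $h_{xx}=kh_x+rh$.

The Wronskian $d$ of these two solutions is a polynomial in $k$ with $d_x=kd$, so $d=0$. Each solution is coprime to its $x$-derivative by \eqref{min}. Hence their ratio is independent of $k$. By \eqref{lead}, $n=m+1$ and $G_{12}(-k)=(-1)^mG_{11}(k)$.

It follows that $P=kG_{11}G_{12}+G_{11}G_{12,x}-G_{12}G_{11,x}$ is odd. Combine \eqref{cong} for $i=1$ with its image under $k\to-k$. This gives $(1-\gamma(k)\gamma(-k))G_{11}\equiv0$ modulo $P$. Differentiation gives the same for $G_{21}$, so $\gamma(k)\gamma(-k)=1$. The map $T:p(k)\mapsto p(-k)/\gamma(-k)$ then satisfies \eqref{kdvT}.

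For the second part, write $\varphi=(\chi,\theta)$ and $\psi=\pm(\chi,-\theta)$ along the eigenspaces of $T$. Up to a constant factor, column operations turn $D_{m+1,m}$ into the determinant with columns $(\partial_x^j\chi,0)$ and $(0,\partial_x^j\theta)$ for $j<m$, together with $\partial_x^m\varphi$. Each eigenspace must therefore have dimension at least $m$, and $D_{m+1,m}=\mathrm{const}\cdot\Wr(\chi)\Wr(\theta)$.

Since $A$ exchanges the eigenspaces, $\chi_x=B\theta$ for a constant $(m+1)\times m$ matrix $B$. Choose a basis in which the last row of $B$ is zero. Then $\chi_{m+1}$ is independent of $x$, and also of $t$ because $\Omega$ is odd. Hence $\Wr(\chi)=\mathrm{const}\cdot\Wr(\theta)$. The formula for $qr$ follows from the bilinear identity $qr=-\partial_x^2\ln D_{n,m}$ \cite{Liu,CDLZ}. The equation for $\theta$ holds because $A^2$ commutes with $T$.
\end{proof}

\subsection{The NLS, mKdV and cmKdV hierarchies}

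Put $\varepsilon=\delta\sigma$.

\begin{theorem}\label{T4}
Let $(q,r)$ be as in Theorem~\ref{T1}, and consider a reduction \eqref{red}. The following are equivalent.
\begin{enumerate}
\item[(a)] $r=\delta q^\sharp$ and, if $\sharp$ includes conjugation, $\delta u_0\ge0$.
\item[(b)] $(q,r)$ has a representation \eqref{dw} with $n=m$, $r_0=\delta q_0^\sharp$, and a constant matrix $T$ such that
\begin{equation}\label{T}
\psi=T\varphi^\sharp,\qquad AT+\sigma T\bar A=0,\qquad T\bar T=\varepsilon I .
\end{equation}
\end{enumerate}
If $u_0=0$, the minimal data can be used in (b).
\end{theorem}

\begin{proof}
Put $\Sigma=\left(\begin{smallmatrix}0&1\\ \varepsilon&0\end{smallmatrix}\right)$. For rows define $\Theta\pi=-\pi^\sharp\Sigma^{-1}=(-\pi_2^\sharp,-\varepsilon\pi_1^\sharp)$. Both implications pass through the identity
\begin{equation}\label{symG}
\Sigma G^\sharp\Sigma^{-1}=(-\sigma)^nG .
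\end{equation}

Assume (b). Then \eqref{T} gives $\ev(\Theta\pi)=T\ev(\pi)^\sharp$. So the rows of $(-\sigma)^n\Sigma G^\sharp\Sigma^{-1}$ lie in $\ker\ev$. This matrix satisfies \eqref{norm}, so \eqref{symG} holds. Now \eqref{lead} gives $r=\delta q^\sharp$. With conjugation, $\delta u_0=|q_0(0,0)|^2\ge0$.

Assume (a). The reduction says that $\sigma\Sigma U^\sharp\Sigma^{-1}=U$. By (R2) and $\tau\Omega^\sharp=-\Omega$, this implies
\begin{equation}\label{symR}
\Sigma R^\sharp\Sigma^{-1}=-R,\qquad \tau\Sigma V^\sharp\Sigma^{-1}=V .
\end{equation}
We first find a reduced seed and a dressing matrix satisfying \eqref{symG}.

\emph{Zero background.} Take $G$ from Step 3. By \eqref{symR}, the columns of $\Sigma G^\sharp\Sigma^{-1}$ are eigenvectors of $R$ for $-\frac12$ and $\frac12$. They have coprime entries, and their degrees are $n$ and $m$ respectively. Those of $G$ have degrees $m$ and $n$. So $n=m$, and the leading coefficients give \eqref{symG}.

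\emph{Nonzero background.} By \eqref{symR}, $\Delta^\sharp R$ is rational as well as $\Delta R$. Hence $\bar u_0=u_0$, $\bar k_0=-\sigma k_0$ and $\Delta^\sharp=-\sigma\Delta$. Extend $\sharp$ by $z^\sharp=\sigma u_0/z$, which agrees with $k^\sharp=-\sigma k$.

Let $g$ be the eigenvector with coprime entries in Step 4. We have $\Sigma(\Delta R)^\sharp\Sigma^{-1}=\sigma\Delta R$ and $(z+u_0/z)^\sharp=\sigma(z+u_0/z)$. So $\Sigma g^\sharp$ is an eigenvector for the same eigenvalue, again with coprime entries. It is therefore a unit multiple of $g$. Comparing the extreme powers of $z$ in \eqref{g} gives
\begin{equation}\label{eta}
\Sigma g^\sharp=\eta^\sharp z^{-M}g,\qquad \eta\eta^\sharp=\varepsilon(\sigma u_0)^M .
\end{equation}

If $M$ is even, we choose $z_0$ in Step 4 so that $z_0\bar z_0=\sigma u_0$. Without conjugation this is always possible. With conjugation, \eqref{eta} at $x=t=0$ forces $\varepsilon=1$, so $\sigma u_0=\delta u_0>0$ and it is again possible. For this choice, $(z-z_0)^\sharp=-\bar z_0z^{-1}(z-z_0)$. Hence \eqref{eta} remains true for $(z-z_0)g$, with $M+1$ in place of $M$.

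Thus \eqref{eta} holds with $M=2n+1$. By \eqref{seed}, $r_0r_0^\sharp=\delta u_0$, which is equivalent to $r_0=\delta q_0^\sharp$. It also gives $\Sigma(g^0)^\sharp=-r_0^\sharp z^{-1}g^0$. Applying $\sharp$ and then $\Sigma$ to \eqref{Gg} now yields \eqref{symG}.

\emph{Construction of $T$.} By \eqref{symG}, $\Theta$ acts on the module $\N$ of Lemma~\ref{L1}(b). Since the seed is reduced, $\nabla_x\Theta=\sigma\Theta\nabla_x$ and $\nabla_t\Theta=\tau\Theta\nabla_t$. So $\Theta$ preserves flat elements. In a flat basis it therefore has the form $y\mapsto Ty^\sharp$ with $T$ constant. The identities $\Theta(0,-1)=(1,0)$, $\Theta k=-\sigma k\Theta$ and $\Theta^2=\varepsilon$ are the three relations in \eqref{T}.
\end{proof}

\begin{remark}
The proof shows that $u_0$ is real for a reduction with conjugation. The excluded case $\delta u_0<0$ does occur. The smooth function $q=e^{2it}\tanh x$ solves \eqref{nnls} with $\delta=-1$ and has $u_0=1$. By Theorem~\ref{T1} it is a quasi double Wronskian. By Theorem~\ref{T4}, no choice of $A$ and $T$ produces it from the zero seed or from a reduced plane wave.
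\end{remark}

\subsection{Normal forms on the zero background}

\begin{corollary}\label{C1}
The nonzero solutions of the reduction \eqref{red} in case (i) of Theorem~\ref{T1} correspond bijectively to the pairs $(P,\gamma)$ with $P$ monic of degree $2n\ge2$ and
\begin{equation}\label{normeq}
P^\sharp=P,\qquad \gamma\gamma^\sharp\equiv\delta\sigma\pmod P .
\end{equation}
The solution is given by \eqref{dw} and \eqref{model} with $m=n$.
\end{corollary}

\begin{proof}
Suppose that the minimal data satisfy \eqref{T}. Then $A$ is similar to $-\sigma\bar A$, so $P^\sharp=P$. Also
\[
C^-=T\overline{C^+}=\gamma^\sharp(A)\,T\overline{C^-}=\varepsilon\gamma^\sharp(A)C^+=\varepsilon(\gamma^\sharp\gamma)(A)C^- ,
\]
which gives $\gamma\gamma^\sharp\equiv\varepsilon$. Conversely, under \eqref{normeq} the rule $T\bar p=p^\sharp/\gamma^\sharp$ on $\C[k]/(P)$ defines a matrix satisfying \eqref{T}. Now apply Theorems~\ref{T2} and~\ref{T4}.
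\end{proof}

The Chinese remainder theorem solves \eqref{normeq} root by root. The roots of $P$, with multiplicities, are invariant under $k_j\mapsto-\sigma\bar k_j$. At a root of multiplicity $m_j$, there is a unique expression
\[
\gamma\equiv\gamma_j\exp\sum_{p=1}^{m_j-1}\alpha_{jp}(k-k_j)^p\pmod{(k-k_j)^{m_j}},\qquad\gamma_j\ne0 .
\]
For a pair of distinct roots $k_j$ and $-\sigma\bar k_j$, the constants are free at one root and determine those at the other. At a self-paired root the conditions are $\gamma_j\bar\gamma_j=\delta\sigma$ and $\alpha_{jp}+(-\sigma)^p\bar\alpha_{jp}=0$. Explicitly:
\begin{center}
\begin{tabular}{|l|c|c|c|l|}\hline
hierarchy&$\sigma$&self-paired roots&$\gamma_j$&$\alpha_{jp}$\\\hline
NLS(I), cmKdV&$1$&$k_j\in i\R$&$|\gamma_j|^2=\delta$&in $i^{p+1}\R$\\
NLS(I), cmKdV&$-1$&$k_j\in\R$&$|\gamma_j|^2=-\delta$&in $i\R$\\
NLS(II), mKdV&$1$&$k_j=0$&$\gamma_j^2=\delta$&zero for even $p$\\
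NLS(II), mKdV&$-1$&all roots&$\gamma_j^2=-\delta$&all zero\\\hline
\end{tabular}
\end{center}
If the condition on $\gamma_j$ has no solution, self-paired roots cannot occur. As an example, $P=(k-k_1)(k-k_2)$ with $k_1\ne k_2$ gives
\[
q=\frac{k_1-k_2}{\gamma_1e^{\xi(k_1)}-\gamma_2e^{\xi(k_2)}},\qquad
r=\frac{k_1-k_2}{\gamma_2^{-1}e^{-\xi(k_2)}-\gamma_1^{-1}e^{-\xi(k_1)}} .
\]

\begin{remark}
For the reverse space-time NLS(II) and mKdV hierarchies, each monic $P$ of positive even degree with $d$ distinct roots carries exactly $2^d$ solutions, whatever the multiplicities. Remarks 2 and 4 of \cite{CDLZ} observe that the solutions constructed there have no free phases. By Theorem~\ref{T1} and Corollary~\ref{C1}, no exponential-rational solution on the zero background has any.
\end{remark}

\section{Local and nonlocal sine-Gordon equations}\label{s5}

The first negative flow is
\begin{equation}\label{neg}
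q_{xt}=2qs,\qquad r_{xt}=2rs,\qquad s_x=(qr)_t,\qquad s^2-q_tr_t=\tfrac14 .
\end{equation}
The last expression is independent of $x$ by the first three equations, and $\frac14$ is its value under the boundary conditions of \cite{CDLZ}. The Lax matrix is
\[
V=W/k,\qquad W=\begin{pmatrix}-s&q_t\\-r_t&s\end{pmatrix},\qquad W^2=\tfrac14I .
\]
Again $R_t=[V,R]$: the difference of the two sides is a multiple of $R$ by (R2), and it anticommutes with $R$. The four sine-Gordon equations of \cite{CDLZ} are the reductions $r=-q^\sharp$ with $\tau=\sigma$.

\begin{theorem}\label{T5}
Let $(q,r)$ be an exponential-rational solution of \eqref{neg}, with $qr\not\equiv0$ tending to zero along a ray. Then it is a double Wronskian with minimal data, $P(0)\ne0$ and $\Omega=\nu/k$, where $\nu=\pm1$. Theorem~\ref{T2}, the case $u_0=0$ of Theorem~\ref{T4}, and Corollary~\ref{C1} hold for this $\Omega$, with the restriction $P(0)\ne0$.
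\end{theorem}

The symmetry $(t,s)\to(-t,-s)$ exchanges the two values of $\nu$. For $\nu=1$ the substitution $A\to-2A$ gives the formulas of \cite[Sec.~4]{CDLZ}.

\begin{proof}
The proof of Lemma~\ref{L4} does not control poles that stay fixed in time for this flow. We expand at $k=0$ instead.

\emph{Step 1: a series at $k=0$.} The eigenvalues of $W$ are $\pm\frac12$. So a formal gauge transformation $h=h_0+h_1k+\cdots$ over $\F$, with $W=h_0\Lambda h_0^{-1}$, diagonalizes $k\partial_t-W$ \cite{Was}. The series $Z=h\Lambda h^{-1}=\sum_{j\ge0}Z_jk^j$ satisfies $Z_0=W$, $kZ_t=[W,Z]$ and $Z^2=\frac14I$. Hence
\begin{equation}\label{Zrec}
Z_{j+1}=2W\Big(Z_{j,t}-\sum_{i=1}^jZ_iZ_{j+1-i}\Big).
\end{equation}
The series $Z_x-[U,Z]$ solves the same equation in $t$ and anticommutes with $Z$. Its lowest nonzero coefficient would both commute and anticommute with $W$. Therefore $Z_x=[U,Z]$.

By \eqref{Zrec}, only the primes in the denominators of $W$ can be poles of the $Z_j$. We now bound the $Z_j$ uniformly in $j$ at every valuation.

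\emph{Step 2: degrees and fixed poles.} Let $v=-\deg_w$, or let $v=v_f$ with $f\mid f_t$. In both cases $\partial_t$ does not lower $v$. Put $\beta=q_{tt}/q_t$ and $\zeta=s_t-s\beta$. Here $q_t\ne0$, since otherwise $s=0$, contrary to \eqref{neg}. With $S=\left(\begin{smallmatrix}q_t&0\\ s&1\end{smallmatrix}\right)$,
\[
S^{-1}WS=\begin{pmatrix}0&1\\ \frac14&0\end{pmatrix},\qquad S^{-1}S_t=\begin{pmatrix}\beta&0\\ \zeta&0\end{pmatrix}.
\]
We have $v(\beta)\ge0$, and we claim that $v(\zeta)\ge0$.

For $v=-\deg_w$, this follows from $s=q_{xt}/(2q)$. For $v=v_f$, the same formula gives $v(s)\ge-1$. Put $J=s_t^2-q_{tt}r_{tt}$. From \eqref{neg},
\[
J=\zeta^2-\tfrac14\beta^2,\qquad J_x=4s_tq_tr_t-2s(q_tr_t)_t=-s_t .
\]
So $v(J_x)\ge-1$. This forces $v(J)\ge0$, and hence $v(\zeta)\ge0$.

Conjugating \eqref{Zrec} by $S$ and using induction, we get $v(S^{-1}Z_jS)\ge0$ for all $j$.

\emph{Step 3: moving poles.} Let $f\nmid f_t$. Then $v_f(s)\ge-2$, and $u_t=s_x$ gives $v_f(u)\ge-2$. Eliminating $k$ between the two equations for $Z$ shows that each $Z_j=\left(\begin{smallmatrix}-\hat a&\hat b\\ \hat c&\hat a\end{smallmatrix}\right)$ satisfies
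\[
\hat b_{xt}=2s\hat b+2q\hat a_t,\qquad \hat c_{xt}=2s\hat c-2r\hat a_t,\qquad \hat a_x=r\hat b-q\hat c .
\]
If $Z_j\ne0$, write $(\hat b/q,\hat c/r,f\hat a)=f^d\tilde y$, with $\tilde y$ regular at $f$ and nonzero modulo $f$. Divide the three equations by $qf^{d-2}$, $rf^{d-2}$ and $f^{d-2}$, and reduce modulo $f$.

This gives a homogeneous linear system for $\tilde y$. Its diagonal entries are polynomials in $d$ of degrees $2,2,1$, with leading coefficients $f_xf_t$, $f_xf_t$, $f_x$. In each row the other entries have lower degree. So its determinant has degree five in $d$ and does not depend on $j$. Only finitely many $d$ occur.

\emph{Step 4: the dressing matrix.} As in Lemma~\ref{L4}, the $Z_j$ span a finite-dimensional space over $\K$. Hence there are $p\ge1$ and $\Pi\in\K[k]$ with $\Pi(0)=1$ such that $\Pi Z$ has no term in $k^p$. The terms of $\Pi Z$ of degree less than $p$ form a nonzero polynomial solution of $X_x=[U,X]$. By (R2), Lemma~\ref{L2}(a) and the first case of Step 2 in the proof of Theorem~\ref{T1}, $R$ is rational.

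Form $G$ from the eigenvectors of $R$ as in Step 3 of that proof. It satisfies \eqref{norm} and the $x$-equation in \eqref{dress}. Its columns $g^{(i)}$ satisfy $kg^{(i)}_t-Wg^{(i)}=\mu_ig^{(i)}$ with polynomials $\mu_i$. Comparing degrees shows that $\mu_i$ is independent of $k$. At $k=0$ the columns are nonzero, so $\mu_i=\pm\frac12$.

Next, $kP_t=(\mu_1+\mu_2)P$, and the lowest power of $k$ gives $\mu_1+\mu_2=0$. So the columns of $G|_{k=0}$ belong to different eigenvalues of $W$, and $P(0)\ne0$. Thus \eqref{dress} holds with $V_0=\nu\Lambda/k$, where $\nu=2\mu_1$. Since $k$ is invertible modulo $P$, the proof of Lemma~\ref{L1}(b) applies. This proves the first assertion.

Conversely, take data with $A$ invertible and $\Omega=\nu/k$. In the proof of Lemma~\ref{L1}(a), the matrix $(kG_t+\nu G\Lambda)G^{-1}$ is polynomial in $k$ and bounded at infinity. It therefore equals its value $W=\nu R|_{k=0}$. Then $W^2=\frac14I$, and zero curvature gives \eqref{neg}. The proofs of Theorem~\ref{T2}, Theorem~\ref{T4} for $u_0=0$, and Corollary~\ref{C1} now apply unchanged.
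\end{proof}

\section{Conclusions}\label{s6}

The sufficient conditions of \cite[Theorems 1--7]{CDLZ} are also necessary, once the data are made minimal. They produce every exponential-rational solution of each reduced equation for which $qr\not\equiv0$ decays along a ray. For the reductions \eqref{red}, the special block matrices of earlier tables are replaced by the scalar equation \eqref{normeq}, which lists each solution exactly once. Since $\Omega$ may be any polynomial of degree at least two, mixed flows such as the Hirota equation are included. On a plane wave background, the technique of \cite{ZLD} misses precisely the solutions of reductions with conjugation for which $\delta u_0<0$.

We have not treated the negative flow on a nonzero background. We have also not determined which of the classified solutions are free of real poles.

\end{document}
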